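\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\S{\mathbb{S}}
\def\cH{\mathcal{H}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}
\def\eps{\varepsilon}
\def\hp{\frac{\pi}{2}}

\title{Uniqueness of optimal partitions and of isoparametric nodal solutions to the Yamabe equation on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the $[O(m)\times O(n)]$-invariant solutions to the Yamabe equation on the round sphere, for all $m,n\geq2$. For each $M$ there is, up to sign, exactly one with $M$ nodal domains. In the space of invariant functions it is nondegenerate and has Morse index $M$. The same is true for every isoparametric family with at least two principal curvatures.

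It follows that the invariant optimal $M$-partition is unique. We also identify the limit profiles of nonnegative solutions with bounded energy to the associated competitive system, without assuming that they are minimizers.\medskip

\noindent\textsc{Keywords:} Yamabe equation; nodal solution; uniqueness; Morse index; optimal partition; phase separation; isoparametric hypersurface.
\end{abstract}

\section{Introduction and statement of results}

Let $(\S^N,g)$ be the round sphere, $N\geq3$. This paper concerns the symmetric solutions of the Yamabe equation
\begin{equation}\label{eq:yamabe}
\mathscr{L}_gu:=-\Delta_gu+a_Nu=|u|^{2^*-2}u\qquad\text{on }\S^N,
\end{equation}
where $a_N:=\frac{N(N-2)}4$ and $2^*:=\frac{2N}{N-2}$.

Fix a family of isoparametric hypersurfaces in $\S^N$ with $\ell\geq2$ distinct principal curvatures, and let $\Sigma$ be the union of its two focal submanifolds. The hypersurfaces and the focal submanifolds will be called \emph{leaves}. A function is \emph{invariant} if it is constant on each leaf, and a set is invariant if it is a union of leaves. When $\ell=2$, the leaves are the orbits of $O(m)\times O(n)$, with $m,n\geq2$ and $m+n=N+1$.

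Let $\cH$ be the space of invariant functions in $H^1(\S^N)$, with the norm $\|u\|^2:=\int(|\nabla_gu|^2+a_Nu^2)$. The energy is $J(u):=\frac12\|u\|^2-\frac1{2^*}|u|_{2^*}^{2^*}$. For a nonempty invariant open set $U$, let $\cH(U)$ be the closure of $\cH\cap\cC_c^\infty(U)$, and set
$$c_U:=\inf\Big\{\tfrac1N\big(\|u\|/|u|_{2^*}\big)^N:u\in\cH(U),\ u\neq0\Big\}.$$
This is the least energy of a nontrivial invariant solution to the Dirichlet problem in $U$. Following Clapp, Saldaña and Szulkin \cite{css}, we consider the optimal $M$-partition problem
\begin{equation}\label{eq:partition}
\inf\Big\{\sum_{i=1}^Mc_{U_i}:U_1,\dots,U_M\text{ nonempty, open, invariant, disjoint}\Big\}
\end{equation}
and the competitive system
\begin{equation}\label{eq:system}
\mathscr{L}_gu_i=|u_i|^{2^*-2}u_i+\sum_{j\neq i}\lambda_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i,\qquad u_1,\dots,u_M\in\cH,
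\end{equation}
with $\lambda_{ij}=\lambda_{ji}<0$, $\alpha_{ij}=\beta_{ji}>1$ and $\alpha_{ij}+\beta_{ij}=2^*$. The energy of a solution to \eqref{eq:system} is $\frac1N\sum_i\|u_i\|^2$.

The main theorem of \cite{css} deals with $\ell=2$. It says that, as $\lambda_{ij}\to-\infty$, a subsequence of least energy solutions to \eqref{eq:system} gives rise to some solution of \eqref{eq:partition} and to some least energy $M$-nodal solution of \eqref{eq:yamabe}. We prove that both limit objects are unique, and that \eqref{eq:yamabe} has no other invariant solutions.

\begin{theorem}\label{thm:classification}
For every $M\geq1$, equation \eqref{eq:yamabe} has exactly one pair $\pm w_M$ of invariant solutions with precisely $M$ nodal domains. Every nontrivial invariant solution is one of these. Moreover,
\begin{itemize}
\item[$(a)$] the operator $\mathscr{L}_g-(2^*-1)|w_M|^{2^*-2}$ has trivial kernel and exactly $M$ negative eigenvalues in $\cH$;
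\item[$(b)$] the nodal hypersurfaces of $w_M$ and $w_{M+1}$ strictly interlace;
\item[$(c)$] the energies $E_M:=J(w_M)$ are strictly increasing in $M$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:main}
Let $M\geq2$ and let $\Omega_1,\dots,\Omega_M$ be the nodal domains of $w_M$.
\begin{itemize}
\item[$(a)$] The infimum \eqref{eq:partition} equals $E_M$. It is attained at $\{U_1,\dots,U_M\}$ if and only if, after reordering, $\Omega_i\smallsetminus\Sigma\subset U_i\subset\Omega_i$ for every $i$.
\end{itemize}
Let $\lambda_{ij,k}\to-\infty$, and let $(u_{k,1},\dots,u_{k,M})$ be any solution to \eqref{eq:system} with $\lambda_{ij}=\lambda_{ij,k}$ whose components are nonnegative and nontrivial. Denote its energy by $e_k$.
\begin{itemize}
\item[$(b)$] If $(e_k)$ is bounded then, along a subsequence, $u_{k,i}\to v_i\neq0$ strongly in $\cH$ and $e_k\to E_L$ for some $L\geq M$. We have $v_1+\dots+v_M=|w_L|$, and each $v_i$ is the restriction of $|w_L|$ to a union of its nodal domains.
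\item[$(c)$] If $\limsup_ke_k<E_{M+1}$, there are permutations $\varsigma_k$ of $\{1,\dots,M\}$ such that, along the whole sequence,
$$u_{k,\varsigma_k(i)}\to|w_M|\,1_{\Omega_i}\quad\text{strongly in }\cH,\qquad i=1,\dots,M.$$
This applies, in particular, to least energy solutions.
\end{itemize}
\end{theorem}

Ding \cite{d} found infinitely many $[O(m)\times O(n)]$-invariant solutions by minimax methods. Fernández and Petean \cite[Theorem 1.1]{fp} constructed, by double shooting, an invariant solution with $M$ nodal domains for every $M\geq2$ and every $\ell\geq2$. So the existence part of Theorem \ref{thm:classification} is known. It was left open in \cite{css} whether the solutions of \cite{css} and \cite{fp} coincide, and Neves and Pistoia \cite{np} ask whether the solution with one node is among Ding's. Both questions have a positive answer.

\begin{corollary}\label{cor:ding}
The $M$-nodal solutions of \cite{css} and \cite{fp} are $\pm w_M$. The $M$-th Ljusternik--Schnirelman level of $J$ on the Nehari manifold in $\cH$ is $E_M$, and $\pm w_M$ are the only critical points at that level.
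\end{corollary}

Two recent results are closest to Theorem \ref{thm:classification}. Neves and Pistoia \cite{np} treat $\ell=2$, $m=n$, $M=2$. They prove uniqueness among monotone profiles which are odd under the exchange of the two factors, and nondegeneracy of that solution in $\cH$. Badalucco \cite{b}, extending the theorem of Tang \cite{t} in Euclidean space, proves uniqueness of the radial bound states with a given number of nodes for $-\Delta U+cU=|U|^{p-1}U$ in hyperbolic space $\mathbb{H}^m$, when $m\geq3$, $c>0$ and $p$ is subcritical. For $\ell=2$, our problem is conformally equivalent to this one with $c=\frac14((n-2)^2-(m-1)^2)$. Hence uniqueness for $3\leq m\leq n-2$ can also be derived from \cite{b}. That theorem does not cover $m=2$, $|m-n|\leq1$, or $\ell\geq3$.

The existence and regularity of optimal partitions on other manifolds were studied in \cite{cp,cpt,fpt}. For large $m=n$, it is also shown in \cite{np} that the kernel of the linearization at $w_2$ in all of $H^1(\S^N)$ comes from the conformal group. We make no claim about noninvariant perturbations.

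Our proof does not use the induction over successive oscillations of \cite{t,b}. We construct, along any solution, an explicit supersolution of the linearized Riccati equation with at most one pole in each nodal interval. Picone's identity then bounds the Morse index. The main new ingredient is the identity in Lemma \ref{lem:identity}.

Other ingredients are borrowed. The function $I$ in that lemma is a generalized Pohozaev function of the kind used for positive solutions by Shioji and Watanabe \cite{sw}. Picone's identity is applied to the Morse index of positive solutions in \cite{sz}. The passage from the linearized equation to uniqueness follows the shooting scheme of Coffman and Kwong \cite{co,k}. The reflection law at the interfaces is a one-dimensional instance of ideas in \cite{ctv,tt}.

Section \ref{sec:prelim} reduces the problem to an ODE. The Morse index is computed in Section \ref{sec:index}, and the results stated above are proved in Section \ref{sec:proofs}.

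\section{Preliminaries}\label{sec:prelim}

We need the following facts; see \cite{mu,a,cr}. One has $\ell\in\{2,3,4,6\}$. The principal curvatures have multiplicities $1\leq\mu\leq\nu$, with $N-1=\frac\ell2(\mu+\nu)$, and $\mu=\nu$ if $\ell=3$ or $6$. The focal submanifolds have codimensions $\mu+1$ and $\nu+1$. Let $t$ be $\frac\ell2$ times the distance to the first one. Then $t$ has range $[0,\hp]$, and its level sets are the leaves, which are connected. The volume is distributed as a constant multiple of $h(t)\,dt$, where
$$h(t):=\sin^\mu t\,\cos^\nu t.$$
For $\ell=2$ and $m\leq n$ we have $(\mu,\nu)=(m-1,n-1)$. Set
$$p:=2^*-1,\quad\sigma:=\frac{2}{p-1}=\frac{N-2}2,\quad D:=2\sigma+1=N-1,\quad a:=\frac{4a_N}{\ell^2},\quad b:=\frac{h'}h.$$
After multiplying all functions by $(2/\ell)^\sigma$ and all energies by a fixed positive constant, we may write
$$\|u\|^2=\int_0^{\pi/2}(u'^2+au^2)\,h\,dt,\qquad|u|_{2^*}^{2^*}=\int_0^{\pi/2}|u|^{2^*}h\,dt,$$
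and \eqref{eq:yamabe} becomes
\begin{equation}\label{eq:ode}
u''+bu'-au+|u|^{p-1}u=0.
\end{equation}

\begin{lemma}\label{lem:basic}
The space $\cC_c^\infty(0,\hp)$ is dense in $\cH$. Weak convergence in $\cH$ implies locally uniform convergence in $(0,\hp)$ and strong convergence in $L^{2^*}$. If $u\in\cH$ solves \eqref{eq:ode} in $(0,\hp)$, then $u$ is a classical solution to \eqref{eq:yamabe} and $u'(0)=u'(\hp)=0$.
\end{lemma}

\begin{proof}
Since $1/h$ is not integrable at either endpoint, $\Sigma$ has zero capacity. This gives the density. Locally uniform convergence follows from the one-dimensional Sobolev embedding. By the Cauchy--Schwarz inequality,
$$|u(t)|\leq C\|u\|\Big(1+\Big|\int_{\pi/4}^t\frac1h\Big|\Big)^{1/2}.$$
The right-hand side is in $L^{2^*}(h\,dt)$ because $\nu+1<N$, so dominated convergence applies. Finally, a solution in $\cH$ is a weak solution on $\S^N$, as $\Sigma$ has zero capacity. It is of class $\cC^2$ by \cite{tr}.
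\end{proof}

The Cauchy problem for \eqref{eq:ode} with $u(0)=d$, $u'(0)=0$ has a unique solution $u_d$ on $[0,\hp)$. By the usual contraction argument, $d\mapsto u_d\in\cC^1[0,t_1]$ is of class $\cC^1$ for each $t_1<\hp$. The same holds at the other endpoint. In particular, a nontrivial invariant solution to \eqref{eq:yamabe} does not vanish on $\Sigma$, and it has finitely many zeros in $(0,\hp)$, all of them simple.

Let $\Theta\subset(0,\hp)$ be an open interval. We say that $(u,\Theta)$ is \emph{admissible} if $u\in\cC^1(\overline\Theta)$ is a nontrivial solution to \eqref{eq:ode} in $\Theta$ and, at each endpoint of $\Theta$, we have $u'=0$ if that endpoint is $0$ or $\hp$, and $u=0$ otherwise. We write $\cH(\Theta)$ for the closure of $\cC_c^\infty(\Theta)$ in $\cH$, and set
$$\cB_u(\varphi):=\int_\Theta\big(\varphi'^2+a\varphi^2-p|u|^{p-1}\varphi^2\big)h\,dt,\qquad\varphi\in\cH(\Theta).$$

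Given a smooth positive function $\psi$ on $(0,\hp)$, the substitution
\begin{equation}\label{eq:change}
u(t)=\psi(t)z(s),\qquad ds=\frac{dt}{h\psi^2},
\end{equation}
transforms \eqref{eq:ode} into
\begin{equation}\label{eq:z}
z''=Pz-W|z|^{p-1}z,\qquad W=h^2\psi^{p+3},\quad P=h^2\psi^3(a\psi-\psi_{tt}-b\psi_t).
\end{equation}
For compactly supported $\phi$ it gives
\begin{equation}\label{eq:form}
\cB_u(\psi\phi)=\int(\phi'^2-q\phi^2)\,ds,\qquad q:=pW|z|^{p-1}-P.
\end{equation}

\section{The Morse index}\label{sec:index}

\begin{proposition}\label{prop:index}
Let $(u,\Theta)$ be admissible, with $M$ nodal intervals in $\Theta$. Then $\cB_u$ is negative definite on an $M$-dimensional subspace of $\cH(\Theta)$, and $\cB_u(\varphi)>0$ for all $\varphi\neq0$ in a subspace of codimension at most $M$. Consequently, $\cB_u$ has Morse index $M$ and trivial kernel.
\end{proposition}

We first reduce this to the construction of two auxiliary functions.

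\begin{lemma}\label{lem:barrier}
Suppose that, for some choice of $\psi$ in \eqref{eq:change}, there are $\cC^1$ functions $v,\omega$ on the $s$-interval corresponding to $\Theta$ such that
$$T:=z'v-z\omega>0,\qquad F:=\omega(v'-\omega)-v(\omega'+qv)>0\ \text{ a.e.}$$
Then the conclusion of Proposition \ref{prop:index} holds for $(u,\Theta)$.
\end{lemma}

\begin{proof}
The restrictions $u^{(1)},\dots,u^{(M)}$ of $u$ to its nodal intervals satisfy $\cB_u(u^{(i)})=-(p-1)|u^{(i)}|_{2^*}^{2^*}<0$. So $\cB_u$ is negative definite on their span.

At a zero of $v$ we have $z\omega=-T<0$ and $\omega v'=F+\omega^2>0$, whence $zv'<0$. Thus $v$ does not vanish at the zeros of $z$, and it vanishes at most once in each nodal interval. So $v$ has at most $M$ zeros.

Away from these zeros, $r:=\omega/v$ satisfies $r'+r^2+q=-F/v^2$. Hence, for $\phi$ with compact support not meeting them,
$$\int(\phi'^2-q\phi^2)=\int(\phi'-r\phi)^2+\int\frac F{v^2}\phi^2.$$
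By \eqref{eq:form}, density and Fatou's lemma, $\cB_u(\varphi)\geq\int Fv^{-2}(\varphi/\psi)^2ds>0$ for every nonzero $\varphi\in\cH(\Theta)$ which vanishes at the zeros of $v$.

It follows that there is no subspace of dimension $M+1$ on which $\cB_u\leq0$. A nonzero element of the kernel, together with the $u^{(i)}$, would span one.
\end{proof}

In the next lemma, $(v,\omega)$ is the direction along which $e^{\int f}I$ is stationary, when nearby solutions are compared at equal values of $z'/z$ rather than at equal values of $s$.

\begin{lemma}\label{lem:identity}
Let $z$ solve \eqref{eq:z} with $W=e^{\kappa s}$, $\kappa\in\mathbb{R}$. Set
$$Z:=\frac{z^2}2,\qquad Y:=\frac{W|z|^{p+1}}{p+1},\qquad I:=\frac{z'^2}2-PZ+Y,$$
and assume that $I>0$. Given a $\cC^1$ function $f$, define
$$\gamma:=\frac{I'+fI}{2I+(p-1)Y},\qquad v:=z'+\gamma z,\qquad\omega:=z''+\gamma z'.$$
Then $T=2I+(p-1)Y>0$ and
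\begin{equation}\label{eq:identity}
\begin{split}
F={}&\big(P''+(f-2\kappa)P'\big)Z+\kappa(\kappa-f)Y+(p-1)(3-p)\gamma^2Y\\
&+\Big[8\Big(\gamma-\frac{f+\kappa}4\Big)^2-f'-\frac{(f-\kappa)^2}2\Big]I.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Write $\Gamma:=W|z|^{p-1}z$. Then
$$z\Gamma=(p+1)Y,\qquad Y'=\kappa Y+\Gamma z',\qquad I'=\kappa Y-P'Z,$$
and $T=z'^2-zz''=2I+(p-1)Y$. In particular, $\gamma$, $v$ and $\omega$ are of class $\cC^1$. Differentiating \eqref{eq:z} we get
$$v'-\omega=\gamma'z,\qquad\omega'+qv=\gamma'z'+S,\qquad S:=P'z+((p-1)\gamma-\kappa)\Gamma.$$
Therefore $F=-\gamma'T-z'S-\gamma zS$. Now $\gamma'T=I''+fI'+f'I-\gamma T'$, and
\begin{align*}
I''&=\kappa^2Y+\kappa\Gamma z'-P''Z-P'zz',\\
T'&=2I'+(p-1)(\kappa Y+\Gamma z'),\\
zS&=-2I'-(p-1)\kappa Y+(p^2-1)\gamma Y.
\end{align*}
The terms containing $\Gamma z'$ and $zz'$ cancel, leaving
$$F=P''Z-\kappa^2Y-fI'-f'I+4\gamma I'+2(p-1)\kappa\gamma Y-(p^2-1)\gamma^2Y.$$
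By the definition of $\gamma$,
\begin{align*}
4\gamma I'&=(8\gamma^2-4f\gamma)I+4(p-1)\gamma^2Y,\\
2(p-1)\kappa\gamma Y&=2\kappa I'+(2\kappa f-4\kappa\gamma)I.
\end{align*}
Substituting these expressions, and then writing $(2\kappa-f)I'=(2\kappa-f)(\kappa Y-P'Z)$, we obtain \eqref{eq:identity}.
\end{proof}

To apply this identity, we set
$$x:=\cos^2t,\quad y:=\sin^2t,\quad\theta_1:=\frac\mu D,\quad\theta_2:=\frac\nu D,\quad\eta:=1-\theta_1-\theta_2=1-\frac2\ell,$$
and take $\psi=h^{-\sigma/D}$ in \eqref{eq:change}. The new variable $\tau:=\int_0^th^{-1/D}$ has bounded range, and $\widehat u:=h^{\sigma/D}u$ satisfies
\begin{equation}\label{eq:Q}
\widehat u_{\tau\tau}=Q\widehat u-|\widehat u|^{p-1}\widehat u,\qquad Q=h^{2/D}\Big(a+\frac\sigma Db'+\frac{\sigma(\sigma+1)}{D^2}b^2\Big).
\end{equation}
Since $a=\sigma(\sigma+1)(\theta_1+\theta_2)^2$, this is
$$Q=h^{2/D}\Big(\frac{K_1}y+\frac{K_2}x\Big),\qquad K_i:=\sigma\theta_i((\sigma+1)\theta_i-1).$$

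Consider an endpoint $0$ or $\hp$ whose multiplicity is at least $2$. The corresponding $\theta_i$ satisfies $(\sigma+1)\theta_i>1$, so $K_i>0$. If $u$ and $u'$ are bounded, then $\widehat u$, $\widehat u_\tau$ and $|Q|^{1/2}\widehat u$ are $O(\delta^{(\sigma+1)\theta_i-1})$, where $\delta$ is the distance from $t$ to that endpoint. Hence
\begin{equation}\label{eq:limit}
\widehat u,\ \widehat u_\tau,\ Q\widehat u^2\to0\qquad\text{at an endpoint of multiplicity at least }2.
\end{equation}

Let $\xi:=h^{-1/D}\sin t\cos t$ and $\partial:=\xi\frac d{d\tau}=2xy\frac d{dy}$. Then
$$\chi:=\xi_\tau=\partial\log\xi=1-\theta_1-(1+\eta)y,$$
so $\xi$ is a concave function of $\tau$. The functions $Q_j:=\xi^{j+2}\,d^jQ/d\tau^j$ satisfy $Q_{j+1}=\partial Q_j-(j+2)\chi Q_j$, and
\begin{equation}\label{eq:Q01}
Q_0=K_1x+K_2y,\qquad Q_1=2K_2\,y(\theta_1+\eta y)-2K_1\,x(\theta_2+\eta x).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:index}]
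We verify the hypothesis of Lemma \ref{lem:barrier} in three cases. In the first two we have $N\geq4$, and so $p\leq3$.

\medskip\noindent\textbf{Case 1: $\mu\geq2$.} Take $s=\tau$, $z=\widehat u$, $P=Q$, $\kappa=0$. Here $K_1,K_2>0$. The function $y/\xi=\sin^{1+\theta_1}t\,\cos^{\theta_2-1}t$ has positive derivative, and $x/\xi=\sin^{\theta_1-1}t\,\cos^{1+\theta_2}t$ has negative derivative. As $\xi^2P'=Q_1/\xi$, \eqref{eq:Q01} yields
$$(\xi^2P')'>0.$$
So $P'$ changes sign at most once, from negative to positive. Since $I'=-P'Z$, the function $I$ is strictly increasing and then strictly decreasing, where one of the two parts may be empty. Its limit at an endpoint of $\Theta$ is $z'^2/2>0$ if $u$ vanishes there, and it is $0$ otherwise, by \eqref{eq:limit}. Hence $I>0$.

Choose $f:=2\xi'/\xi$. Then $-f'-f^2/2=-2\xi''/\xi\geq0$, and \eqref{eq:identity} gives
$$F\geq\xi^{-2}(\xi^2P')'\,Z>0\quad\text{a.e.}$$

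\medskip\noindent\textbf{Case 2: $\mu=1<\nu$.} Now $\ell=2$ or $\ell=4$. Put $\eps:=\theta_1=1/D$ and $A:=1-\eps$. Then
$$K_1=-\frac{A^2}4,\qquad K_2=\frac{KA^2}4,\qquad K:=\frac{\nu((\sigma+1)\nu-D)}\sigma.$$
Take $s=\log\tau$ and $z=\tau^{-1/2}\widehat u$. This is a substitution of the form \eqref{eq:change}, with
$$W=e^{\kappa s},\qquad\kappa=2+\frac1\sigma=\frac2A,\qquad P=\tau^2Q+\frac14.$$
We claim that
\begin{equation}\label{eq:claim}
P''-\kappa P'>0.
\end{equation}

Let $\Lambda:=A\tau/\xi$. It is the only solution of $\partial\Lambda+\chi\Lambda=A$ which is bounded near $y=0$. Therefore
$$\Lambda=\sum_{j\geq0}c_jy^j,\qquad c_0=1,\qquad c_{j+1}=\frac{2j+1+\eta}{2j+2+A}\,c_j.$$
In particular, $0<c_{j+1}<c_j$. So $1<\Lambda\leq1/(1-y)$ and, comparing coefficients,
$$(2+A)(\Lambda-1)\leq(1+\eta)y+3y(\Lambda-1).$$
In terms of $\rho:=1-1/\Lambda$, these inequalities read
\begin{equation}\label{eq:rho}
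0<\rho\leq y,\qquad(2+A)\rho-(1+\eta)y\leq(2-\eta)y\rho.
\end{equation}
From \eqref{eq:Q01} and the recursion for $Q_j$ we get
\begin{align*}
Q_0&=\tfrac{A^2}4\,[Ky-x],\qquad Q_1=\tfrac{A^2}2\,[Ky(\eps+\eta y)+x(A-\eta y)],\\
Q_2&=\tfrac{A^2}2\,\big[Ky\big(2x(\eps+2\eta y)-3\chi(\eps+\eta y)\big)-x\big(2y(A+\eta-2\eta y)+3\chi(A-\eta y)\big)\big],
\end{align*}
with $\chi=A-(1+\eta)y$. Consequently,
\begin{align*}
P''-\kappa P'&=\tau^4Q_{\tau\tau}+(5-\kappa)\tau^3Q_\tau+(4-2\kappa)\tau^2Q\\
&=\frac{\Lambda^4}{A^4}\big[Q_2+(3-5\eps)(1-\rho)Q_1-4\eps A(1-\rho)^2Q_0\big]\\
&=\frac{\Lambda^4}{2A^2}\,(KyG_1-xG_2),
\end{align*}
where, with $R:=(3\eta-1)y-(3-5\eps)\rho$,
\begin{align*}
G_1&=(4\eta+\eps+\eps\eta)y+\eps\rho(1+\eps-2A\rho)+\eta yR,\\
G_2&=A\big[(2+A)\rho-(1+\eta)y-2\eps\rho^2\big]+\eta yR.
\end{align*}

If $\ell=2$, then $\eta=0$, $\sigma=\nu/2$ and $K\eps/A=(\nu^2-2)/\nu\geq1$. The second inequality in \eqref{eq:rho} gives $G_2\leq2Ay\rho$. It also gives $y\geq\rho(A+2x)$, whence
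$$G_1\geq2\eps\rho(x+1-A\rho)>2\eps x\rho.$$
So $KyG_1-xG_2>2xy\rho(K\eps-A)\geq0$.

If $\ell=4$, then $\eta=\frac12$, $\sigma=\nu+\frac12$, $\eps\leq\frac16$ and $K=\frac{\nu(2\nu^2-\nu-4)}{2\nu+1}\geq\frac45$. By \eqref{eq:rho},
\begin{align*}
G_1&\geq\big(2+\tfrac32\eps\big)y-\eps y+\tfrac14y^2-\tfrac32y^2\geq\tfrac34y,\\
G_2&\leq\tfrac32Ay\rho+\tfrac14y^2-\tfrac12(3-5\eps)y\rho=\tfrac14y^2+\eps y\rho\leq\tfrac5{12}y^2.
\end{align*}
So $KyG_1-xG_2\geq(\frac35-\frac5{12})y^2>0$. This proves \eqref{eq:claim}.

The function $P=\frac14\Lambda^2(Ky-x)+\frac14$ is analytic in $y$ near $0$ and vanishes there, and $\frac d{ds}=\frac\Lambda A\partial$. So $P'-\kappa P\to0$ as $s\to-\infty$, and \eqref{eq:claim} yields $P'-\kappa P>0$. Hence
$$\Big(\frac IW\Big)'=-\frac{\kappa z'^2+(P'-\kappa P)z^2}{2W}<0.$$
At the right endpoint of $\Theta$, the limit of $I$ is positive if $u$ vanishes there. Otherwise it is $0$, by \eqref{eq:limit}, because $\nu\geq2$ and $\tau$ tends to a finite positive value. Thus $I>0$. With $f:=\kappa$, \eqref{eq:identity} gives
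$$F\geq(P''-\kappa P')Z>0\quad\text{a.e.}$$

\medskip\noindent\textbf{Case 3: $\mu=\nu=1$.} Here $\sigma=\frac{\ell-1}2$ and $a=1-\ell^{-2}<2\sigma$. Take $\psi=1$, so that $s=\log\tan t$, $z=u$, $W=h^2$ and $P=aW$. With $\zeta:=\cos2t$ we have $W'=2\zeta W$ and $\zeta'=-4W$. Define
$$v:=z'+\sigma\zeta z,\qquad\omega:=v'+2\sigma Wz.$$
Using \eqref{eq:z} and $\sigma(p-1)=2$, we find
\begin{align*}
\omega&=\sigma\zeta v-\sigma^2\zeta^2z-(2\sigma-a)Wz-W|z|^{p-1}z,\\
\omega'+qv&=W\big[(2a-4\sigma+6\sigma^2)\zeta z-6\sigma v\big].
\end{align*}
It follows that $T=z'^2+(2\sigma-a)Wz^2+W|z|^{p+1}>0$ and
$$\frac FW=6\sigma v^2-2(4\sigma^2-2\sigma+a)\zeta zv+2\sigma^3\zeta^2z^2+2\sigma W\big((2\sigma-a)z^2+|z|^{p+1}\big).$$
The sum of the first three terms is nonnegative if $(4\sigma^2-2\sigma+a)^2\leq12\sigma^4$. For $\ell=2,3,4,6$ this inequality reads, respectively,
$$\big(\tfrac34\big)^2\leq\tfrac34,\qquad\big(\tfrac{26}9\big)^2\leq12,\qquad\big(\tfrac{111}{16}\big)^2\leq\tfrac{243}4,\qquad\big(\tfrac{755}{36}\big)^2\leq\tfrac{1875}4,$$
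and it holds in each case. So $F>0$ a.e.
\end{proof}

\section{The proof of the main results}\label{sec:proofs}

Let $\cD_j$ be the set of those $d>0$ for which $u_d$ has at least $j$ zeros in $(0,\hp)$. It is open, and the $j$-th zero $t_j(d)$ is a $\cC^1$ function on $\cD_j$. The function $\varphi_d:=\partial u_d/\partial d$ satisfies
$$\varphi_d''+b\varphi_d'+(p|u_d|^{p-1}-a)\varphi_d=0,\qquad\varphi_d(0)=1,\quad\varphi_d'(0)=0.$$

\begin{lemma}\label{lem:monotone}
We have $t_j'<0$ in $\cD_j$. If $\cD_j$ is nonempty, then $\cD_j=(d_j,\infty)$ for some $d_j\geq0$.
\end{lemma}

\begin{proof}
The pair $(u_d,(0,t_j))$ is admissible and has $j$ nodal intervals. The Sturm identity
$$\big(h(u_d'\varphi_d-u_d\varphi_d')\big)'=(p-1)h|u_d|^{p-1}u_d\varphi_d$$
shows that $\varphi_d$ vanishes inside each of them. Suppose $\varphi_d$ had $j+1$ zeros in $(0,t_j]$. Its restrictions to its first $j+1$ nodal intervals would span a space on which $\cB_{u_d}=0$, contradicting Proposition \ref{prop:index}. So $\varphi_d$ has exactly $j$ zeros in $(0,t_j)$, all simple, and $\varphi_d(t_j)\neq0$. Both $\varphi_d(t_j)$ and $u_d'(t_j)$ then have the sign $(-1)^j$, and $t_j'=-\varphi_d(t_j)/u_d'(t_j)<0$.

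Suppose a component of $\cD_j$ had a finite right endpoint $\bar d$. As $d\uparrow\bar d$, the first $j$ zeros of $u_d$ stay in a compact subset of $[0,\hp)$. They cannot merge or reach $0$, because the zeros of $u_{\bar d}$ are simple and $u_{\bar d}(0)>0$. So $\bar d\in\cD_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}, except for $(c)$]
For $M=1$ there is a constant solution, and for $M\geq2$ existence is \cite[Theorem 1.1]{fp}. Statement $(a)$ is Proposition \ref{prop:index} with $\Theta=(0,\hp)$.

Let $w$ be an invariant solution with $M$ nodal domains and $d_*:=w(0)>0$. Then $d_*\notin\cD_M$. We show that $d_*\in\overline{\cD_M}$. By Lemma \ref{lem:monotone} this forces $d_*=d_M$, which proves uniqueness.

First, $\varphi:=\varphi_{d_*}$ is unbounded near $\hp$. Indeed, if $\varphi$ were bounded, its equation would show that $h\varphi'$ has a limit at $\hp$. This limit would be $0$, since $1/h$ is not integrable there. Then $\varphi'$ would be bounded, and $\varphi\in\cH$ would lie in the kernel of $\cB_w$, contradicting $(a)$.

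Changing the signs of $w$, $u_d$ and $\varphi$ if necessary, assume $w(\hp)>0$. Set $C_0:=p\max|w|^{p-1}$ and let $\vartheta$ solve
$$\vartheta''+b\vartheta'+C_0\vartheta=0,\qquad\vartheta(\tfrac\pi2)=1,\quad\vartheta'(\tfrac\pi2)=0.$$
Since $\varphi$ is unbounded, there is $\bar t<\hp$ such that $w,\vartheta>0$ on $[\bar t,\hp]$ and $(\varphi^2/\vartheta^2)'(\bar t)>0$. Now $\Phi:=w-u_d=(d_*-d)\varphi+o(|d-d_*|)$ in $\cC^1[0,\bar t]$. So, for all $d$ close to $d_*$ on one of its two sides,
$$\Phi(\bar t)>0,\qquad(\Phi/\vartheta)'(\bar t)>0,\qquad u_d(\bar t)>0,$$
and $u_d$ has $M-1$ zeros in $(0,\bar t)$.

Suppose that $u_d>0$ on $[\bar t,\hp)$. As long as $\Phi>0$, we have $\Phi''+b\Phi'+c(t)\Phi=0$ with $c\leq C_0$, and therefore
$$\big(h\vartheta^2(\Phi/\vartheta)'\big)'=(C_0-c)\,h\vartheta\Phi\geq0.$$
Thus $\Phi$ remains positive, and $(\Phi/\vartheta)'\geq c_0/h$ for some $c_0>0$. Hence $\Phi\to\infty$ as $t\to\hp$, which is impossible because $\Phi<w$. So $d\in\cD_M$, as claimed.

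To prove $(b)$, note that $d_{M+1}\in\cD_M$, so $d_{M+1}>d_M$. By Lemma \ref{lem:monotone}, the $j$-th zero of $w_{M+1}$ is smaller than the $j$-th zero of $w_M$, for $j\leq M-1$. Proposition \ref{prop:index} covers all admissible pairs, so the whole argument applies equally to solutions issuing from $\hp$. Counting zeros from that endpoint, the $j$-th zero of $w_{M+1}$ is larger than the $j$-th zero of $w_M$. These two facts give $(b)$.
\end{proof}

We call $(v_1,\dots,v_M)\in\cH^M$ \emph{segregated} if $v_i\geq0$, $v_i\neq0$, and $v_iv_j=0$ for $i\neq j$. In what follows, $\{v_i>0\}$ is regarded as an open subset of $(0,\hp)$.

\begin{lemma}\label{lem:reflection}
Let $(v_1,\dots,v_M)$ be segregated. Assume that each $v_i$ solves \eqref{eq:ode} in $\{v_i>0\}$, and that $V:=v_1+\dots+v_M$ satisfies
\begin{equation}\label{eq:hamilton}
\Big(\frac{V'^2}2-\frac{aV^2}2+\frac{V^{2^*}}{2^*}\Big)'=-bV'^2\qquad\text{as distributions in }(0,\tfrac\pi2).
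\end{equation}
Then $V=|w_L|$ for some $L\geq M$, and each $v_i$ is the restriction of $|w_L|$ to a union of nodal domains.
\end{lemma}

\begin{proof}
By \eqref{eq:hamilton}, $V'^2$ agrees a.e.\ with a locally absolutely continuous function $X$, and $|(X+V^2)'|\leq C(X+V^2)$ on compact subintervals. Since $V\neq0$, Gronwall's lemma gives $X+V^2>0$ everywhere.

So $X>0$ near any zero $t_0$ of $V$. Near $t_0$, the function $V$ can neither vanish on an interval nor, by Rolle's theorem, be positive between two zeros. Thus $t_0$ is an isolated zero, and the one-sided derivatives of $V$ there are $\pm\sqrt{X(t_0)}$.

Changing the sign of $V$ on alternate components of $\{V>0\}$ now produces a solution to \eqref{eq:ode} in $(0,\hp)$ which belongs to $\cH$. By Lemma \ref{lem:basic} and uniqueness, it is $\pm w_L$ for some $L$. Each component of $\{V>0\}$ lies in exactly one of the disjoint open sets $\{v_i>0\}$, and the statement follows.
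\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:classification}$(c)$ and \ref{thm:main}$(a)$]
Let $\widetilde E_M$ be the infimum of
$$\frac1N\sum_{i=1}^M\big(\|v_i\|/|v_i|_{2^*}\big)^N$$
over all segregated $M$-tuples. It is attained, by Lemma \ref{lem:basic}. Dropping one component of a minimizer shows that $\widetilde E_M<\widetilde E_{M+1}$.

Take any minimizer, normalized by $\|v_i\|^2=|v_i|_{2^*}^{2^*}$. At this point the functional has the same value and the same first variation as $\sum_iJ(v_i)$. Variations of $v_i$ supported in $\{v_i>0\}$ show that $v_i$ solves \eqref{eq:ode} there. For $\phi\in\cC_c^\infty(0,\hp)$ and small $r$, the functions $v_i\circ(\mathrm{id}+r\phi)^{-1}$ are again segregated. Differentiating at $r=0$ gives
$$\int_0^{\pi/2}\Big[V'^2h'\phi-\Big(\frac{V'^2}2-\frac{aV^2}2+\frac{V^{2^*}}{2^*}\Big)(h\phi)'\Big]dt=0,$$
which is \eqref{eq:hamilton}. By Lemma \ref{lem:reflection}, $V=|w_L|$ with $L\geq M$. The nodal components of $|w_L|$ form a segregated $L$-tuple, so $\widetilde E_M=E_L\geq\widetilde E_L$. Hence $L=M$.

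Therefore $\widetilde E_M=E_M$, which proves Theorem \ref{thm:classification}$(c)$. We have also shown that the only normalized minimizers are the permutations of $(|w_M|1_{\Omega_i})_{i=1}^M$.

Let $U_1,\dots,U_M$ be as in \eqref{eq:partition}. Each $c_{U_i}$ is attained at some normalized $v_i\geq0$, and these functions are segregated. So $\sum_ic_{U_i}\geq E_M$. If equality holds then, after reordering, $v_i=|w_M|1_{\Omega_i}$. Functions in $\cH(U_i)$ vanish outside $U_i\cup\Sigma$, so $\Omega_i\smallsetminus\Sigma\subset U_i$. As the $U_i$ are open and disjoint, it follows that $U_i\subset\Omega_i$. Conversely, if $\Omega_i\smallsetminus\Sigma\subset U_i$ for every $i$, then $|w_M|1_{\Omega_i}\in\cH(U_i)$ and $\sum_ic_{U_i}\leq E_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(b)$ and $(c)$]
The system reads
$$u_{k,i}''+bu_{k,i}'-au_{k,i}+u_{k,i}^p=f_{k,i}:=\sum_{j\neq i}|\lambda_{ij,k}|\,\beta_{ij}\,u_{k,j}^{\alpha_{ij}}u_{k,i}^{\beta_{ij}-1}\geq0.$$
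Testing with cut-off functions shows that $(f_{k,i})$ is bounded in $L^1_{\mathrm{loc}}(0,\hp)$. Testing with $u_{k,i}$ gives
\begin{equation}\label{eq:nehari}
\|u_{k,i}\|^2+\int_0^{\pi/2}f_{k,i}u_{k,i}\,h\,dt=|u_{k,i}|_{2^*}^{2^*}.
\end{equation}
Along a subsequence, $u_{k,i}\to v_i$ weakly in $\cH$, strongly in $L^{2^*}$, and locally uniformly. By \eqref{eq:nehari} and Sobolev's inequality, $v_i\neq0$. Since the integral in \eqref{eq:nehari} is bounded and $|\lambda_{ij,k}|\to\infty$, we have $v_iv_j=0$ for $i\neq j$.

On a compact subset of $\{v_i>0\}$, the quotients $u_{k,j}/u_{k,i}$ tend uniformly to $0$ for $j\neq i$. The symmetry of the coefficients gives
$$f_{k,i}\leq\sum_{j\neq i}\frac{\beta_{ij}}{\beta_{ji}}\,\frac{u_{k,j}}{u_{k,i}}\,f_{k,j}.$$
So $f_{k,i}\to0$ in $L^1$ on that set, and $v_i$ solves \eqref{eq:ode} in $\{v_i>0\}$.

Choose $\phi_r\in\cC_c^\infty(0,\hp)$ with $\phi_r\to v_i$ in $\cH$ as $r\to\infty$. The functions $\min\{\phi_r^+,(v_i-1/r)^+\}$ have compact support in $\{v_i>0\}$ and converge to $v_i$ in $\cH$. Using them as test functions, we get $\|v_i\|^2=|v_i|_{2^*}^{2^*}$. Then \eqref{eq:nehari} implies that $u_{k,i}\to v_i$ strongly in $\cH$ and that $\int f_{k,i}u_{k,i}h\to0$.

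We may therefore pass to the limit, in the sense of distributions, in the identity
$$\Big(\sum_i\Big[\frac{u_{k,i}'^2}2-\frac{au_{k,i}^2}2+\frac{u_{k,i}^{2^*}}{2^*}\Big]+\sum_{i<j}\lambda_{ij,k}u_{k,j}^{\alpha_{ij}}u_{k,i}^{\beta_{ij}}\Big)'=-b\sum_iu_{k,i}'^2.$$
The result is \eqref{eq:hamilton}, and $(b)$ follows from Lemma \ref{lem:reflection}.

If $\limsup_ke_k<E_{M+1}$, then $L=M$ for every convergent subsequence, by Theorem \ref{thm:classification}$(c)$. So every limit point is a permutation of $(|w_M|1_{\Omega_i})_{i=1}^M$, which proves the convergence in $(c)$. Finally, least energy solutions minimize the energy among all tuples with nontrivial components that satisfy \eqref{eq:nehari}; see \cite[Section 3]{css}. The tuple $(|w_M|1_{\Omega_i})_{i=1}^M$ is one of these, so in this case $e_k\leq E_M<E_{M+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ding}]
The first statement is immediate from Theorem \ref{thm:classification}. Let $\cN:=\{u\in\cH\smallsetminus\{0\}:\|u\|^2=|u|_{2^*}^{2^*}\}$. The $M$-th level $\widehat E_M$ is the infimum of $\max_SJ$ over all compact symmetric sets $S\subset\cN$ of genus at least $M$.

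By Lemma \ref{lem:basic}, $J$ satisfies the Palais--Smale condition on $\cN$. So each $\widehat E_M$ is a critical value, and $\widehat E_M=\widehat E_{M+1}$ would produce infinitely many critical points at that level; see \cite[Section II.5]{st}. By Theorem \ref{thm:classification}, the critical values are $E_1<E_2<\cdots$, and each is attained at just one pair of points. Hence $(\widehat E_M)$ is strictly increasing and $\widehat E_M\geq E_M$.

On the other hand, the span of the functions $w_M1_{\Omega_i}$ meets $\cN$ in a compact symmetric set of genus $M$. On this set,
$$J\leq\sum_{i=1}^M\max_{r\in\mathbb{R}}J(r\,w_M1_{\Omega_i})=E_M.$$
So $\widehat E_M=E_M$.
\end{proof}

\end{document}
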